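\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\title{A short proof of an upper bound for amicable numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11A25; Secondary 11N37}
\keywords{Amicable numbers, sum-of-divisors function, Rankin's trick}

\begin{document}
\begin{abstract}
Two distinct positive integers are \textsf{amicable} if each is the sum of the proper divisors of the other. Write $A(x)$ for the number of integers up to $x$ that have an amicable partner, and put $L(x):=\exp(\log x\,\log\log\log x/\log\log x)$. Pollack recently presented a proof, due to ChatGPT Astra, that $A(x)\le xL(x)^{-1/2+o(1)}$. We give a simpler proof, which uses nothing deeper than the divisor bound and the Euler product for the zeta function. It yields the stronger estimate
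\[ A(x)\le xL(x)^{-1+o(1)}. \]
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

As usual, $\sigma$ is the sum-of-divisors function, and $s(n):=\sigma(n)-n$. Two distinct positive integers $n,n'$ form an \textsf{amicable pair} when each is mapped to the other by $s$, or equivalently when
\[ \sigma(n)=\sigma(n')=n+n'. \]
The example $220,284$ is traditionally credited to the Pythagoreans. Whether the supply of such pairs is infinite remains unknown.

More can be said about how rare they are. Let $A(x)$ be the number of $n\le x$ that occur in some amicable pair. Following work of Kanold \cite{Kanold1954}, Erd\H{o}s \cite{Erdos1955} proved that $A(x)=o(x)$, and Rieger \cite{Rieger1973} made this quantitative. The later improvements are listed in Table~\ref{tab:bounds}. We abbreviate the $k$-fold logarithm to $\log_k$ and set
\[ L(x):=\exp\left(\frac{\log x\,\log_3x}{\log_2x}\right). \]

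\begin{table}[!ht]
\centering
\caption{Bounds for $A(x)$ since 1975 ($c$ stands for a positive constant).}
\label{tab:bounds}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lll}
\toprule
Upper bound & Source & Year\\
\midrule
$O(x/\log_3x)$ & Erd\H{o}s and Rieger \cite{ErdosRieger1975} & 1975\\
$O(x\exp\{-c\sqrt{\log_3x\,\log_4x}\})$ & Pomerance \cite{Pomerance1977} & 1977\\
$O(x\exp\{-c(\log x\,\log_2x)^{1/3}\})$ & Pomerance \cite{Pomerance1981} & 1981\\
$x\exp\{-(\frac12+o(1))\sqrt{\log x\,\log_3x}\}$ & Pomerance \cite{Pomerance2015} & 2015\\
$xL(x)^{-1/2+o(1)}$ & Pollack, with ChatGPT Astra \cite{Pollack2026} & 2026\\
\bottomrule
\end{tabular}
\end{table}

Our purpose is to give a simpler proof of the last entry. The simpler argument also doubles the exponent of $L(x)$.

\begin{theorem}\label{thm:main}
We have $A(x)\le xL(x)^{-1+o(1)}$ as $x\to\infty$. In particular, $A(x)\le xL(x)^{-1/2+o(1)}$.
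\end{theorem}

For comparison, a heuristic discussed in \cite{Pollack2026} predicts that $A(x)=xL(x)^{-2+o(1)}$.

We keep the basic plan of \cite{Pollack2026}. One writes $n=mR$, finds a divisor $V$ of $n'$ for which $\sigma(V)$ almost divides $\sigma(m)$, and uses the congruence $\sigma(n)\equiv n\pmod V$ to restrict $R$. The simplification comes mainly from two changes.

The first is to sort the primes $q$ at the outset into ``light'' and ``heavy'' ones, according to the number of prime factors of $q+1$, and to build $V$ from light primes only. The possible $V$ are then counted by an Euler product (Lemma~\ref{lem:light}). This replaces the Brun--Titchmarsh inequality, the count of multiplicative partitions, and the averaging argument that selects $V$ in \cite{Pollack2026}.

The second is to stop asking that $m$ and $V$ determine $R$. In \cite{Pollack2026} that requirement forces $V$ to be just above $R^2$, and it is responsible for the exponent $1/2$. We instead bound the number of $R$ for most moduli $V$ (Lemma~\ref{lem:moduli}), so the sizes of $R$ and $V$ need not be matched.

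The proof also does without the theorem of \cite{Pollack2011} on $\gcd(n,\sigma(n))$, and it treats all large prime factors in a single case. No result from the literature on amicable numbers is assumed.

\subsection*{Definitions and notation}
We reserve $p$ and $q$ for primes. The number of divisors of $n$, the number of distinct primes dividing $n$, and the largest such prime are $\tau(n)$, $\omega(n)$, and $P^+(n)$. The notation $q^j\parallel n$ means that $q^j\mid n$ and $q^{j+1}\nmid n$. Three standard facts are used throughout.
\begin{enumerate}
\item[(F1)] For fixed $C$, we have $\tau(v)\le x^{o(1)}$ uniformly for $1\le v\le x^C$ \cite[Theorem 315]{HardyWright2008}.
\item[(F2)] Every divisor of $w_1\cdots w_k$ has the form $e_1\cdots e_k$ with $e_i\mid w_i$.
\item[(F3)] If $a>y\ge1$, then the least divisor of $a$ exceeding $y$ is prime or at most $y^2$. (If composite, it is the product of two smaller divisors of $a$.)
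\end{enumerate}

\subsection*{Statement of AI usage}
The proof and the text were produced by Claude, an AI model. Unlike the argument of \cite{Pollack2026}, this one has not been checked in a proof assistant.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $0<\varepsilon\le1/1000$, and let $x$ be large in terms of $\varepsilon$. Implied constants and $o(1)$ terms are allowed to depend on $\varepsilon$. Put
\[ z:=x^{\varepsilon^3},\qquad Z:=z^6,\qquad T:=z^{\varepsilon/3}. \]
Call a prime $q$ \textsf{light} if
\[ (\log x)^{\omega(q+1)}\le q^{1-2\varepsilon}, \]
and \textsf{heavy} otherwise. A positive integer is light (respectively, heavy) if it is a product of distinct light (respectively, heavy) primes.

We begin with three lemmas. The first says that large heavy numbers are rare. It is a variant of \cite[Lemma 2]{Pollack2026}, and this use of Rankin's trick is in the spirit of Pomerance's work on popular totients \cite{Pomerance1980}.

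\begin{lemma}\label{lem:heavy}
The sum of $1/b$ over all heavy $b>x^{1-4\varepsilon}$ is at most $L(x)^{-1+8\varepsilon}$.
\end{lemma}

\begin{proof}
Let $\theta:=(1-\varepsilon)\log_3x/\log_2x$, and put
\[ K:=(\log x)^\theta=(\log_2x)^{1-\varepsilon},\qquad u:=1+\varepsilon\theta,\qquad \eta:=(1-3\varepsilon)\theta. \]
For a heavy prime $q$, we have $q^{\eta-1}=q^{(1-2\varepsilon)\theta}q^{-u}\le2K^{\omega(q+1)}(q+1)^{-u}$. By Bernoulli's inequality $1+Kt\le(1+t)^K$,
\[
\sum_{q\text{ heavy}}q^{\eta-1}\le2\sum_{v\ge1}\frac{K^{\omega(v)}}{v^u}
=2\prod_p\left(1+\frac K{p^u-1}\right)\le2\zeta(u)^K.
\]
Since $\zeta(u)\le1+1/(u-1)\le\log_2x$, we have $\zeta(u)^K\le\sqrt{\log x}$. The sum in the lemma is therefore at most
\[
x^{-(1-4\varepsilon)\eta}\prod_{q\text{ heavy}}(1+q^{\eta-1})
\le L(x)^{-(1-4\varepsilon)(1-3\varepsilon)(1-\varepsilon)}\exp(2\sqrt{\log x})
\le L(x)^{-1+8\varepsilon}.\qedhere
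\]
\end{proof}

The second lemma rests on the fact that, for any given $w$, few light $V$ satisfy $\sigma(V)\mid w$.

\begin{lemma}\label{lem:light}
We have
\[
S:=\sum_{m\le x}\ \sum_{e\le x}\ \sum_{\substack{V>z,\ V\text{ light}\\ \sigma(V)\mid e\sigma(m)}}\frac1{meV}\ll\frac{(\log x)^2}{T^3}.
\]
\end{lemma}

\begin{proof}
Fix $m,e$ and put $w:=e\sigma(m)$. Then $w\le x^3$, so $\omega(w)\ll\log x$. A light prime $q$ satisfies $q^{\varepsilon-1}\le2(q+1)^{-\varepsilon}(\log x)^{-\omega(q+1)}$. Hence
\[
\sum_{\substack{q\text{ light}\\ q+1\mid w}}q^{\varepsilon-1}
\le2\sum_{d\mid w}\frac1{d^\varepsilon(\log x)^{\omega(d)}}
\le2\left(1+\frac1{(2^\varepsilon-1)\log x}\right)^{\omega(w)}\ll1.
\]
It follows that
\[
\sum_{\substack{V>z,\ V\text{ light}\\ \sigma(V)\mid w}}\frac1V
\le z^{-\varepsilon}\prod_{\substack{q\text{ light}\\ q+1\mid w}}(1+q^{\varepsilon-1})\ll z^{-\varepsilon}=T^{-3}.
\]
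Now multiply by $1/(me)$ and sum over $m$ and $e$.
\end{proof}

The third lemma concerns the values of $\sigma(R)/R$ modulo $V$. These were studied for individual moduli by Pollack and Singha Roy \cite[Theorem 3.3]{PollackSinghaRoy2022}, and again in \cite{Pollack2026}. We cross-multiply as they do, but then average over $V$. Let $\mathcal R_V$ be the set of integers $R\in(Z,Z^2]$ for which $R$, $\sigma(R)$, and $V$ are pairwise coprime.

\begin{lemma}\label{lem:moduli}
There is a set $\mathcal E$ of positive integers with $\sum_{V\in\mathcal E}1/V\le x^{o(1)}/T$ and the following property. If $V\le Z$ and $V\notin\mathcal E$, then for every unit $\mu$ modulo $V$,
\begin{equation}\label{eq:two-blocks}
\sum_{\substack{R,R'\in\mathcal R_V\\ \sigma(R)\sigma(R')\equiv\mu RR'\ (\mathrm{mod}\ V)}}\frac1{RR'}\le\frac TV.
\end{equation}
\end{lemma}

\begin{proof}
For each unit $\lambda$ modulo $V$, let $W_V(\lambda)$ be the sum of $1/R$ over the $R\in\mathcal R_V$ with $\sigma(R)/R\equiv\lambda\pmod V$. Put $E(V):=\sum_\lambda W_V(\lambda)^2$. The left side of \eqref{eq:two-blocks} equals $\sum_\lambda W_V(\lambda)W_V(\mu/\lambda)$, which is at most $E(V)$ by Cauchy--Schwarz. So we take $\mathcal E:=\{V\le Z:E(V)>T/V\}$, and it is enough to prove that $\sum_{V\le Z}E(V)\le x^{o(1)}$.

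Expanding the square, $E(V)$ is the sum of $1/(RR')$ over those $R,R'\in\mathcal R_V$ for which $V$ divides $\Delta:=\sigma(R)R'-\sigma(R')R$. If $R\ne R'$, then $\Delta\ne0$, because $\sigma(R)/R$ and $\sigma(R')/R'$ are in lowest terms. Also $|\Delta|\le Z^6\le x$. By (F1), each pair with $R\ne R'$ thus occurs for at most $x^{o(1)}$ moduli $V$, and
\[
\sum_{V\le Z}E(V)\le Z\sum_{R>Z}\frac1{R^2}+x^{o(1)}\Bigg(\sum_{R\le Z^2}\frac1R\Bigg)^2\le x^{o(1)}.\qedhere
\]
\end{proof}

Next we show that nearly every integer has a large light divisor. Discarding integers that are small, have a large squarefull part, or share a large factor with $\sigma(n)$ is a familiar first step; compare \cite{Pomerance2015} and \cite[Proposition 3]{Pollack2026}. The last of these sets could be bounded by \cite[Theorem 1.1]{Pollack2011}. For our purposes the standard random-cut argument from graph theory suffices.

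\begin{proposition}\label{prop:structure}
Let $a(n)$ be the product of the light primes $p$ with $p\parallel n$ and $p\nmid\sigma(n)$. Then $a(n)>x^\varepsilon$ for all but $O(xL(x)^{-1+8\varepsilon})$ integers $n\le x$.
\end{proposition}

\begin{proof}
Write $n=a(n)\,bcg$. Here $c$ is the product of the prime powers $q^j\parallel n$ with $j\ge2$, and $g$ is the product of the primes $p\parallel n$ that divide $\sigma(n)$. The remaining factor $b$ is heavy. If $a(n)\le x^\varepsilon$, then at least one of the following holds:
\[ n\le x^{1-\varepsilon},\qquad b>x^{1-4\varepsilon},\qquad c>x^\varepsilon,\qquad g>x^\varepsilon. \]
The first is harmless. By Lemma~\ref{lem:heavy}, the second holds for at most $xL(x)^{-1+8\varepsilon}$ integers $n\le x$. Since $c$ has a square divisor of size at least $c^{2/3}$, the third holds for $O(x^{1-\varepsilon/3})$ integers $n\le x$.

Suppose that $g>x^\varepsilon$. For each $p\mid g$, choose a prime power $q^j\parallel n$ with $p\mid\sigma(q^j)$; necessarily $q\ne p$. Color the primes dividing $n$ red or blue by independent fair coin tosses. Let $r$ be the product of the red $p\mid g$ whose chosen $q$ is blue. The expected value of $\log r$ is $\frac14\log g$, so some coloring gives $r>x^{\varepsilon/4}$. Put $m:=n/r$. Each $q^j\parallel n$ with $q$ blue satisfies $q^j\parallel m$, and so $r\mid\sigma(m)$. The number of such $n=mr\le x$ is therefore at most
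\[ \sum_{m\le x^{1-\varepsilon/4}}\tau(\sigma(m))\le x^{1-\varepsilon/4+o(1)}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We will show that $O(xL(x)^{-1+8\varepsilon})$ amicable pairs satisfy $n+n'\le x$. This is enough. Indeed, a pair with a member $n\le x$ has $n+n'=\sigma(n)\le x(1+\log x)$. Replacing $x$ by $x(1+\log x)$ changes our bound only by a factor $L(x)^{o(1)}$, and $\varepsilon$ may be taken as small as we please.

So let $n,n'$ be amicable, with $N:=n+n'=\sigma(n)=\sigma(n')\le x$. Either member determines the pair. By Proposition~\ref{prop:structure}, we may assume that $a:=a(n)$ and $a':=a(n')$ both exceed $x^\varepsilon$. We will see that the remaining pairs number at most $x^{1+o(1)}/T$. This is acceptable, as $T$ is a fixed positive power of $x$.

Label the pair so that $p:=P^+(a)\ge P^+(a')$, and let $V$ be the least divisor of $a'$ exceeding $z$. Then $V$ is light, and by (F3),
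\begin{equation}\label{eq:size-V}
V\le z^2\qquad\text{or}\qquad V\text{ is a prime not exceeding }p.
\end{equation}
From the definition of $a'$ we have $(V,n'/V)=1$ and $(V,N)=1$. As $V$ divides $n'=N-n$, it follows that
\begin{equation}\label{eq:relations}
\sigma(V)\mid\sigma(n),\qquad \sigma(n)\equiv n\pmod V,\qquad (V,n\sigma(n))=1.
\end{equation}

In each case below, we remove from $n$ either one large prime or two factors of moderate size. This leaves a cofactor $m$ with $\sigma(V)\mid e\sigma(m)$ for a suitable $e$. With one exception in each case, a triple $(m,e,V)$ arises from $O(T^2x/(meV))$ pairs, and Lemma~\ref{lem:light} applies.

\medskip
\noindent\textbf{Case I: $p>Z$.}

Write $n=mp$. Since $p\nmid m$, we have $N=\sigma(m)(p+1)$ and
\begin{equation}\label{eq:linear}
n'=s(m)(p+1)+m.
\end{equation}
(Congruences for a large prime factor drawn from this identity are a standard tool in the subject; see \cite{Pomerance2015,Pollack2026}.) By \eqref{eq:relations} and (F2), we can write
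\[ \sigma(V)=de,\qquad\text{where}\quad d\mid\sigma(m),\quad e\mid p+1. \]

Suppose first that $eV\le Tp$, so that $meV\le Tx$. By \eqref{eq:linear}, a common prime factor of $V$ and $s(m)$ would divide $m$, contradicting $(V,n)=1$. Hence $m$ and $V$ determine $p$ modulo $V$. Also $p\equiv-1\pmod e$, and $(e,V)=1$ because $e\mid N$. Thus, given $(m,e,V)$, the prime $p\le x/m$ lies in one residue class modulo $eV$, and it has at most
\[ \frac x{meV}+1\le\frac{2Tx}{meV} \]
possible values. By Lemma~\ref{lem:light}, these pairs number at most $2TxS\ll x(\log x)^2/T^2$.

Now suppose that $eV>Tp$. Then $V^3\ge\sigma(V)V\ge eV>z^6$. By \eqref{eq:size-V}, $V$ is a prime not exceeding $p$, and consequently $e>T$. Put $f:=(p+1)/e$. Then $mf\le N/e\le x/T$ and $d(p+1)=f(V+1)$. Multiplying \eqref{eq:linear} by $d$ and reducing modulo $V$, we find that
\[ V\mid fs(m)+dm. \]
The right side is a positive integer not exceeding $2x^2$. There are $O(x\log x/T)$ choices for $m$ and $f$. By (F1), there are then at most $x^{o(1)}$ choices for $d\mid\sigma(m)$, and after that at most $x^{o(1)}$ choices for $V$. These data determine $p=f(V+1)/d-1$, and so also $n$. This gives at most $x^{1+o(1)}/T$ pairs.

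\medskip
\noindent\textbf{Case II: $p\le Z$.}

Here $V\le Z$, by \eqref{eq:size-V}. Let $\mathcal E$ be the set from Lemma~\ref{lem:moduli}. Since $V\mid n'$, at most $\sum_{V\in\mathcal E}x/V\le x^{1+o(1)}/T$ pairs have $V\in\mathcal E$. We assume from now on that $V\notin\mathcal E$.

Let $k:=\lceil36/\varepsilon\rceil$, so that $Z^{4k}\le x^{888\varepsilon^2}<a$. As $a$ is squarefree and has no prime factor above $Z$, repeated use of (F3) gives pairwise coprime divisors $R_1,R_1',\dots,R_k,R_k'$ of $a$, all in $(Z,Z^2]$. Write $n=n_0\prod_{i=1}^kR_iR_i'$; the factors here are pairwise coprime. By \eqref{eq:relations} and (F2),
\[ \sigma(V)=e_0e_1\cdots e_k,\qquad\text{where}\quad e_0\mid\sigma(n_0),\quad e_i\mid\sigma(R_iR_i')\quad(1\le i\le k). \]
Choose $i\ge1$ with $e_i$ least, and put $e:=e_i$, $R:=R_i$, $R':=R_i'$, and $m:=n/(RR')$. Then
\[ \sigma(V)\mid e\sigma(m),\qquad e\le\sigma(V)^{1/k}\le z^{12/k}\le T. \]

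Since $R\mid a$, $\sigma(R)\mid N$, and $(a,N)=1$, we have $(R,\sigma(R))=1$. The same holds for $R'$. So \eqref{eq:relations} shows that $R,R'\in\mathcal R_V$, that $\mu:=m/\sigma(m)$ is a unit modulo $V$, and that
\[ \sigma(R)\sigma(R')\equiv\mu RR'\pmod V. \]
Moreover, $1\le x/(mRR')$. By \eqref{eq:two-blocks}, the number of choices for $(R,R')$, given $(m,e,V)$, is at most
\[ \frac xm\cdot\frac TV\le\frac{T^2x}{meV}. \]
By Lemma~\ref{lem:light}, these pairs number at most $T^2xS\ll x(\log x)^2/T$. This completes Case II and the proof of the theorem.
\end{proof}

\end{document}
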